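\documentclass[12pt,reqno]{amsart}

\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\ideal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\renewcommand{\subset}{\subseteq}

\title[Binomials after a linear coordinate change]
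{Binomials after a linear coordinate change: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine how hard it is to decide if an ideal can be generated
  by binomials after a linear change of coordinates, a problem raised
  by Eisenbud and Sturmfels.  Over any field of characteristic not two
  it is complete for the existential theory of the field, already for
  radical ideals generated by quadrics.  In particular it is NP-hard,
  and over the rationals it is equivalent to Hilbert's tenth problem
  over the rationals.  We also prove that no algorithm decides if an
  ideal contains a binomial after a complex linear change of
  coordinates.  For absolutely prime homogeneous ideals, both the
  rational problem and the containment problem are decidable.
\end{abstract}

\maketitle

\section{Introduction}

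Fix a field $k$ and write $A=k[x_1,\dots,x_N]$.  A \emph{coordinate
system} is a basis $B=\{\ell_1,\dots,\ell_N\}$ of the space $A_1$ of
linear forms.  A \emph{$B$-binomial} is a scalar multiple of a
polynomial $\ell^a-\lambda\ell^b$ with $\lambda\in k$, and it is
\emph{unital} if $\lambda\in\{0,1\}$.  We say that an ideal \emph{can
be made binomial over $k$} if it is generated by $B$-binomials for
some~$B$.  All changes of coordinates in this paper are linear.

Binomial ideals have a combinatorial structure theory~\cite{ES}, and
the prime ones define toric varieties.  This structure can be hidden
by a poor choice of coordinates, as happens for the group-based models
of phylogenetics~\cite{SS}.  Eisenbud and Sturmfels therefore asked
how to recognize the ideals that can be made binomial
\cite[p.~6]{ES}.

Katth\"an, Micha{\l}ek and Miller~\cite{KMM} gave an algorithm, which
computes the locus of all suitable changes of coordinates in $\GL_N$
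and is very expensive.  Maraj and Pal~\cite{MP} brought in the Lie
algebra of the stabilizer of the ideal.  Kahle and Vill~\cite{KV}
showed that for a prime ideal over $\C$ it suffices to diagonalize a
maximal torus of this stabilizer, and for parametrized varieties this
leads to a Monte Carlo algorithm that runs in polynomial
time~\cite{BDGMM}.  Kahle and Vill also show that their method fails
for non-reduced ideals, and they single out two further tasks as
apparently difficult: finding rational changes of coordinates, and
recognizing ideals generated by unital binomials.

We show that these difficulties belong to the problem and not to the
method.  Theorem~\ref{thm:generate} turns any system of polynomial
equations into a radical ideal, generated by quadrics, that can be
made binomial over $k$ exactly if the system has a solution in~$k$.
This gives the exact complexity of the problem of Eisenbud and
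Sturmfels, for ideals generated by forms of bounded degree, over every
field of characteristic not two.  The unital variant is NP-hard by
Theorem~\ref{thm:unital}.

One can ask for less, namely for a single nonzero binomial in the
ideal.  In fixed coordinates this is decidable, by a theorem of
Jensen, Kahle and Katth\"an~\cite{JKK}.  Once a change of coordinates
is allowed, the problem becomes undecidable over $\C$ by
Theorem~\ref{thm:contain}, although $\GL_N(\C)$ is a
finite-dimensional variety.  Even deciding if a union of linear spaces
lies on a binomial hypersurface, in some coordinates, is at least as
hard as Hilbert's tenth problem over~$\Q$.  For homogeneous ideals
with rational generators the picture is as follows, where ``prime''
means prime over $\C$ and $\mathrm{H10}(k)$ is the problem of deciding
if a system of integer polynomials has a zero over~$k$.
\begin{center}
\small
\begin{tabular}{c|c|c}
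  question & prime ideals & radical ideals\\ \hline
  can be made binomial over $\C$ & maximal torus \cite{KV}
     & equivalent to $\mathrm{H10}(\C)$\\ \hline
  can be made binomial over $\Q$ & decidable
     & equivalent to $\mathrm{H10}(\Q)$\\ \hline
  contains a binomial in some & decidable & at least as hard\\
  complex coordinates & & as $\mathrm{H10}(\Q)$
\end{tabular}
\end{center}
A recent preprint of OpenAI~\cite{OAI} proves that $\mathrm{H10}(\Q)$
is undecidable, which makes the last two entries in the right column
undecidable.  Our reductions do not use that result, and the
undecidability of the containment problem for general ideals needs
only Matiyasevich's theorem.  We do not settle the analogous questions
for non-linear automorphisms, such as the decidability of toricness
for arbitrary affine varieties.

The closest earlier lower bounds that we know concern sparsity.  It is
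NP-hard to decide if one polynomial has few terms after a change of
coordinates~\cite{BDSS}, and sparsifying shifts are related to the
Nullstellensatz in~\cite{BDJ}.  Boege, Hofer and Kahle~\cite{BHK}
proved that it is undecidable if an ideal contains a trinomial in the
given coordinates.  Their proof uses non-reduced ideals in an
essential way.  We follow their scheme of imposing conditions on
exponents by intersecting kernels of ring homomorphisms.  The idea of
encoding arithmetic in incidences of linear spaces goes back to von
Staudt and underlies Mn\"ev's universality theorem~\cite{Mnev}.

Our approach is to choose the ideal so that every useful coordinate
system belongs to one explicit family with free parameters.  In the
first problem, a vector has at most two nonzero coordinates only if
one parameter is the product of two others, or a parameter vanishes.
In the second, a parameter $t$ is raised to two different exponents of
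the binomial, and the rule $(2^\beta)^\alpha=2^{\alpha\beta}$
multiplies ratios of exponents.

Section~\ref{sec:subspaces} collects what we need about binomial
ideals and subspaces.  Section~\ref{sec:reduction} contains the main
reduction and Section~\ref{sec:contain} the undecidability theorem.
Unital binomials are treated in Section~\ref{sec:unital} and prime
ideals in Section~\ref{sec:prime}.

\section{Binomial ideals and binomial subspaces}
\label{sec:subspaces}

We use three results of Eisenbud and Sturmfels, all in a fixed
coordinate system.  An ideal is binomial if and only if its reduced
Gr\"obner basis consists of binomials \cite[Corollary~1.2]{ES}, so
this property is unaffected by field extensions.  Over an
algebraically closed field, the associated primes of a binomial ideal
are binomial \cite[Theorem~6.1]{ES}, and a binomial prime that
contains no variable defines the closure of a translate of a subtorus
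of the diagonal torus \cite[Corollary~2.6]{ES}.

If a homogeneous ideal contains a binomial whose terms have different
degrees, then it contains both terms.  Hence a homogeneous ideal
generated in degrees at most $d$ is binomial if and only if its graded
pieces of degree at most $d$ are spanned by binomials, and likewise
for unital binomials.  This gives an upper bound for our problem.

\begin{prop}\label{prop:upper}
  Let $I$ be generated by forms of degree at most $d$ with integer
  coefficients.  One can compute a system of integer polynomials that
  has a zero over a field $k$ if and only if $I$ can be made binomial
  over~$k$.  For fixed $d$ this takes polynomial time.
\end{prop}
\begin{proof}
  Let $T$ be an $N\times N$ matrix of unknowns.  For $j\le d$, apply
  $T$ to the monomial multiples of degree $j$ of the generators and
  let the rows of $M_j(T)$ be the resulting coefficient vectors.  With
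  further matrices of unknowns $T',C_j,P_j,Q_j$, where $C_j$ is
  square, impose $TT'=1$, $C_j=P_jM_j(T)$ and $M_j(T)=Q_jC_j$.
  Finally require that the product of any three entries in different
  positions of a row of $C_j$ is zero.
\end{proof}

\begin{dfn}
  Let $V$ be a vector space with basis $B$.  A subspace is
  \emph{binomial} if it is spanned by vectors with at most two nonzero
  coordinates.  It is a \emph{coordinate subspace} if it is spanned by
  a subset of~$B$.
\end{dfn}

\begin{lem}\label{lem:lines}
  A subspace $U\subset V$ is binomial if and only if the nonzero
  images of the elements of $B$ in $V/U$ span exactly $\dim V/U$
  distinct lines.
\end{lem}
\begin{proof}
  The condition says that these lines are independent, and it holds
  for $U=0$.  Dividing out one more binomial vector changes nothing,
  or kills one line, or identifies two lines, so the condition
  persists.  Conversely, $U$ contains the elements of $B$ with image
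  zero and a binomial for any two elements whose images span the same
  line.  The codimension of the span of these vectors is the number of
  lines.
\end{proof}

The next lemma lets us prescribe coordinate subspaces by requiring
other subspaces to be binomial.

\begin{lem}\label{lem:force}
  \leavevmode
  \begin{enumerate}[\rm(1)]
  \item A plane that contains four distinct binomial lines is a
    coordinate subspace.
  \item Let $W$ and $W+ku$ be distinct coordinate subspaces and let
    $v\notin W+ku$.  Then $W+ku+kv$ is a coordinate subspace if and
    only if $W+kv$ and $W+k(u+v)$ are binomial.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Otherwise three coordinate functions are nonzero on the plane.
  Each vanishes on exactly one line in it, but on each of the four
  lines one of the three vanishes.

  (2) Working modulo $W$, we may assume that $W=0$ and that $u$ is a
  multiple of an element of~$B$.  Every line in a coordinate plane is
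  binomial.  Conversely, $v$ and $u+v$ differ only in the coordinate
  belonging to $u$, and in one of them that coordinate is nonzero.  If
  both are binomials, then $v$ has exactly one other nonzero
  coordinate.
\end{proof}

\section{The reduction}
\label{sec:reduction}

By a \emph{system} we mean a finite system of polynomial equations
with integer coefficients.

\begin{thm}\label{thm:generate}
  Algorithm~\ref{alg:reduction} runs in polynomial time and turns a
  system $\Sigma$ into a list of quadrics with integer coefficients.
  Over every field $k$ of characteristic not two, the ideal $I_\Sigma$
  that they generate is an intersection of primes generated by linear
  forms, and it can be made binomial over $k$ if and only if $\Sigma$
  has a solution in~$k$.
\end{thm}

\begin{algorithm}
\caption{From equations to an ideal}
\label{alg:reduction}
\KwIn{A system $\Sigma$.}
\KwOut{Generators of $I_\Sigma$.}
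Rewrite $\Sigma$ in the form \eqref{eq:guarded}.\\
List the subspaces $U_1,\dots,U_m\subset V$ in (U1)--(U4).\\
Choose new variables $z_1,\dots,z_m$.\\
Return $z_iz_j$ for $i<j$, and $z_iu$ for $u$ in a spanning set of $U_i$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
  Step~1 takes polynomial time and preserves the set of solutions, see
  Section~\ref{sec:product}.  The subspaces in Step~2 are nonzero,
  there are polynomially many, and they have explicit integer spanning
  sets that do not depend on~$k$.  By
  Proposition~\ref{prop:subspaces} they are all binomial in some basis
  of $V$ exactly if $\Sigma$ has a solution.
  Proposition~\ref{prop:ideal} transfers this to the ideal.
\end{proof}

We now go through the steps.

\subsection{Normalizing the equations}\label{sec:product}
Evaluate the polynomials of $\Sigma$ step by step and introduce a new
unknown for every product.  This gives a system in \emph{product form}
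\begin{equation}\label{eq:product}
  \alpha_r\beta_r=\gamma_r \qquad (r=1,\dots,R),
\end{equation}
where $\alpha_r,\beta_r,\gamma_r\in\Z[y_1,\dots,y_n]$ have degree at
most one.  A linear equation is covered by $\alpha_r=1$.  The new
unknowns are polynomial functions of the old ones, so the solutions of
the two systems correspond bijectively over every field.  After adding
unknowns that are set to zero we have $n\ge3$.

The equation $\alpha\beta=\gamma$ is equivalent to the pair
\[
  \alpha\,(\gamma-\alpha\beta)=0,\qquad
  (\alpha+1)\bigl((\gamma+\beta)-(\alpha+1)\beta\bigr)=0,
\]
because the second left side is $(\alpha+1)(\gamma-\alpha\beta)$.
After renaming, the system therefore becomes
\begin{equation}\label{eq:guarded}
  \alpha_r\,(\gamma_r-\alpha_r\beta_r)=0 \qquad (r=1,\dots,R).
\end{equation}

\subsection{Subspaces that encode the equations}
Let $V$ be the $k$-vector space with basis $e_1,\dots,e_n$, $q$ and
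$f_r,g_r,h_r$ for $r=1,\dots,R$.  Put
\[
  E=\{e_1,\dots,e_n,f_1,\dots,f_R\},\qquad L=\spn(e_1,\dots,e_n,q).
\]
To $\delta=\delta_0+\sum_i\delta_iy_i$ we associate the linear map
$\rho_\delta\colon L\to k^2$ with $\rho_\delta(e_i)=(0,\delta_i)$ and
$\rho_\delta(q)=(1,\delta_0)$.  For each $r$ we extend three of these
maps as in the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c}
  map & domain & $f_r$ & $g_r$ & $h_r$\\ \hline
  $\rho_{\alpha_r}$ & $L+\spn(f_r,g_r,h_r)$ & $(0,0)$ & $(0,1)$ & $(1,0)$\\ \hline
  $\rho_{\beta_r}$ & $L+\spn(f_r,g_r)$ & $(0,1)$ & $(1,0)$ & \\ \hline
  $\rho_{\gamma_r}$ & $L+\spn(f_r,g_r,h_r)$ & $(0,1)$ & $(0,0)$ & $(1,0)$
\end{tabular}
\end{center}
Our list consists of the following subspaces.
\begin{enumerate}[(U1)]
\item The lines $ke$, $k(e+e')$ and $k(e-e')$ for distinct $e,e'\in E$.
\item The spaces $W+kv$ and $W+k(u+v)$, where $(W,u,v)$ is one of
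  \[
    (\spn(e_2,\dots,e_n),e_1,q),\qquad (0,f_r,g_r),\qquad (kf_r,g_r,h_r).
  \]
\item The lines $kh_r$.
\item The kernels of the maps in the table.
\end{enumerate}
Each map in the table sends two of the given basis vectors to $(1,0)$
and $(0,1)$, so its kernel has an integer spanning set that is valid
over every field.

\begin{prop}\label{prop:subspaces}
  Let $\operatorname{char}k\neq2$.  Up to order and scaling, the bases
  of $V$ in which all subspaces \textup{(U1)--(U4)} are binomial are
  in bijection with the solutions of \eqref{eq:guarded} in~$k^n$.
\end{prop}
\begin{proof}
  Suppose that the subspaces (U1) and (U2) are binomial in a
  basis~$B$.  By Lemma~\ref{lem:force}(1), any two elements of $E$
  span a coordinate plane.  Since $|E|\ge3$, each line $ke$ is the
  intersection of two such planes, so after scaling $E\subset B$.  By
  Lemma~\ref{lem:force}(2), the spaces $L$, $\spn(f_r,g_r)$ and
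  $\spn(f_r,g_r,h_r)$ are coordinate subspaces.  Hence, after scaling,
  the remaining elements of $B$ are
  \[
    q'=q+\sum_i t_ie_i,\qquad g_r'=g_r+b_rf_r,\qquad
    h_r'=h_r+a_rg_r+c_rf_r
  \]
  with $t\in k^n$ and $a_r,b_r,c_r\in k$.  Conversely, (U1) and (U2)
  are binomial in every basis of this form.

  The domain of each map in the table is a coordinate subspace, so we
  can apply Lemma~\ref{lem:lines} inside it.  Under $\rho_{\alpha_r}$
  we have $q'\mapsto(1,\alpha_r(t))$ and $h_r'\mapsto(1,a_r)$.  All
  other elements of $B$ in the domain go to the line $0\times k$, and
  not all of them to zero.  Thus the kernel is binomial if and only if
  $a_r=\alpha_r(t)$.  In the same way $\rho_{\beta_r}(g_r')=(1,b_r)$
  and $\rho_{\gamma_r}(h_r')=(1,c_r)$, so the other two kernels are
  binomial if and only if $b_r=\beta_r(t)$ and $c_r=\gamma_r(t)$.
  Finally,
  \[
    h_r=h_r'-a_rg_r'-(c_r-a_rb_r)f_r ,
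  \]
  so $kh_r$ is binomial if and only if $a_r(c_r-a_rb_r)=0$.
  Altogether $B$ is determined by $t$, and the condition on $t$
  is~\eqref{eq:guarded}.
\end{proof}

\subsection{From subspaces to an ideal}
Let $U_1,\dots,U_m$ be nonzero subspaces of a vector space $V$, let
$Z=\spn(z_1,\dots,z_m)$ and let $A=\Sym(V\oplus Z)$.  Consider
\[
  I=\ideal{z_iz_j : i<j}+\sum_{i=1}^m\ideal{z_iU_i}.
\]

\begin{prop}\label{prop:ideal}
  The ideal $I$ is the intersection of its minimal primes
  $P_0=\ideal{Z}$ and $P_i=\ideal{U_i}+\ideal{z_j : j\neq i}$ for
  $i=1,\dots,m$.  It can be made binomial over $k$ if and only if
  there is a basis of $V$ in which all $U_i$ are binomial.
\end{prop}
\begin{proof}
  Each $P_i$ contains $I$, and none of them contains another.  Modulo
  $I$, any polynomial equals $F_0+\dots+F_m$ with $F_0\in\Sym V$ and
  $F_i\in z_i(\Sym V)[z_i]$.  If it lies in all the primes, then
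  $F_0=0$ and $F_i\in\ideal{z_iU_i}$.  This proves the first claim.

  If all $U_i$ are binomial in a basis of $V$, then adding
  $z_1,\dots,z_m$ to that basis makes $I$ binomial.  Conversely, let
  $I$ be binomial in a coordinate system~$B$.  Over the algebraic
  closure its minimal primes are binomial, and hence so are the $P_i$
  over~$k$.  Taking linear parts, the subspaces $Z$ and
  $Z+(P_i)_1=Z\oplus U_i$ of $A_1$ are binomial.  By
  Lemma~\ref{lem:lines}, the images of $B$ in $A_1/Z=V$ span $\dim V$
  lines.  Choose a basis $\bar B$ of $V$ with one vector on each.  The
  images of $\bar B$ and of $B$ in $V/U_i=A_1/(Z\oplus U_i)$ span the
  same lines.  By Lemma~\ref{lem:lines} again, $U_i$ is binomial
  in~$\bar B$.
\end{proof}

\subsection{Consequences}
Write $\exists k$ for the class of problems that reduce in polynomial
time to $\mathrm{H10}(k)$.  It contains NP, since $y^2=y$ makes an
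unknown Boolean.  Theorem~\ref{thm:generate} and
Proposition~\ref{prop:upper} combine to the following statement.

\begin{cor}\label{cor:complete}
  Let $\operatorname{char}k\neq2$ and $d\geq2$.  Deciding if an ideal
  generated by integer forms of degree at most $d$ can be made
  binomial over $k$ is $\exists k$-complete, and in particular
  NP-hard.  It remains so for radical ideals generated by quadrics.
  For $k=\Q$ the problem is decidable if and only if
  $\mathrm{H10}(\Q)$ is.
\end{cor}

\begin{rem}
  If $\mathfrak m$ is the ideal of the origin, then
  $I_\Sigma+\mathfrak m^3$ is binomial in the same coordinate systems
  as~$I_\Sigma$.  So the problem is equally hard for primary ideals.
  Proposition~\ref{prop:subspaces} also shows why the algorithm
  of~\cite{KV} cannot be run one component at a time.  Each $U_i$
  generates a prime that is trivially toric in suitable coordinates,
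  but the common good coordinates can form an arbitrary variety.
\end{rem}

\begin{example}\label{ex:hasse}
  For $\Sigma=\{y^2+1=0\}$ the ideal $I_\Sigma$ can be made binomial
  over $\C$ but not over~$\R$.  The equation
  $(y^2-2)(y^2-17)(y^2-34)=0$ has a solution in $\R$ and in every
  $\Q_p$, but none in~$\Q$.  Its ideal can thus be made binomial over
  every completion of $\Q$ and not over~$\Q$.  This cannot happen for
  a prime ideal, see Proposition~\ref{prop:hasse}.
\end{example}

\section{Ideals that contain a binomial}
\label{sec:contain}

In this section $k=\C$.  An ideal \emph{contains a hidden binomial} if
it contains a nonzero $B$-binomial for some coordinate system~$B$.

\begin{thm}\label{thm:contain}
  From a system $\Sigma$ one can compute rational generators of
  homogeneous ideals $J_\Sigma$ and $J_\Sigma'$ with the following
  properties.
  \begin{enumerate}[\rm(1)]
  \item The ideal $J_\Sigma$ is the vanishing ideal of a union of
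    linear spaces.  It contains a hidden binomial if and only if
    $\Sigma$ has a rational solution.
  \item The ideal $J_\Sigma'$ contains a hidden binomial if and only
    if $\Sigma$ has an integral solution.
  \end{enumerate}
\end{thm}

\begin{cor}\label{cor:undecidable}
  There is an $N$ for which no algorithm decides if a homogeneous
  ideal in $\C[x_1,\dots,x_N]$, given by rational generators, contains
  a hidden binomial.  The least degree of a hidden binomial has no
  bound that is computable from the generators.
\end{cor}
\begin{proof}
  By Matiyasevich's theorem~\cite{Mat} there is an integer polynomial
  $P(c,y)$ such that the set of $c\in\Z_{\ge0}$ for which $P(c,y)=0$
  has an integral solution is not computable.  These equations have
  product forms in which $c$ only occurs in constant terms, and then
  the number of variables of $J_\Sigma'$ constructed below does not
  depend on~$c$.  For given exponents, the existence of a hidden
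  binomial is the solvability of a system over $\C$, which is
  decidable.  So a computable degree bound would give an algorithm.
\end{proof}

The rest of the section proves Theorem~\ref{thm:contain}.

\subsection{The ideal}
Bring $\Sigma$ into product form~\eqref{eq:product} and add the
trivial equations $1\cdot y_j=y_j$.  We number them first, so that
$\alpha_j=1$ and $\beta_j=\gamma_j=y_j$ for $j=1,\dots,n$.

We build a finite set $H$ of indices, each $i\in H$ having a
\emph{label} $\delta_i\in\Z[y_1,\dots,y_n]$ of degree at most one.
For every equation $r$ take six indices with the following labels.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
  index & $r1$ & $r2$ & $r3$ & $r4$ & $r5$ & $r6$\\ \hline
  label & $1$ & $\alpha_r-1$ & $-\alpha_r$ & $-1$ & $\beta_r$ & $\gamma_r$
\end{tabular}
\end{center}
For each of these indices, with label $\delta$, add three more with
labels $\delta,-\delta,-\delta$.  Call two distinct indices
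\emph{partners} if their labels add up to zero.  Then every index has
at least two partners, and $\sum_i\delta_i=0$.

Let $A$ be the polynomial ring in variables $u_i,p_{i1},\dots,p_{i5}$
for $i\in H$, and put $d_i=p_{i1}+\dots+p_{i5}$.  A \emph{test}
assigns to each $i\in H$ a pair $(\varphi_i,\psi_i)$ of polynomials in
$\Q[s]$ of degree at most one.  It defines a graded homomorphism
$\theta$ from $A$ to the polynomial ring in $w$, $s$ and the $p_{ij}$
with $j\le4$, by
\[
  \theta(u_i)=w\,\varphi_i(s/w),\qquad \theta(d_i)=w\,\psi_i(s/w),\qquad
  \theta(p_{ij})=p_{ij}\quad(j\le4).
\]
The kernel of $\theta$ is generated by linear forms.  We use the
following tests, in which every index that is not mentioned gets the
pair $(1,0)$.
\begin{enumerate}[(T1)]
\item The pair $(2^{c_i},0)$ at every $i$.  Here $c$ runs through a
  finite subset of $\Z^H$ that contains $0$ and spans the space of
  rational relations $\sum_ic_i\delta_i=0$.
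\item For any two partners, $(s,0)$ at both.
\item For each $r$, the pair $(1,s)$ at $r1$, $(s,1)$ at $r4$ and
  $(\frac12,0)$ at $r5$.
\item For each $r$, the pair $(1,s)$ at $r1$ and $r2$, $(s,1)$ at $r3$
  and $(\frac12,0)$ at $r6$.
\end{enumerate}
Define
\[
  J_\Sigma=\bigcap_{i,j}\ideal{p_{ij}}\;\cap\;\bigcap_i\ideal{u_i,d_i}
  \;\cap\;\bigcap_\theta\ker\theta .
\]
This is an intersection of primes generated by rational linear forms,
so rational generators are computable.  For $t\in\C^H$ consider the
coordinate system
\[
  B_t=\{p_{ij}\}\cup\{b_i\},\qquad b_i=u_i+t_id_i .
\]
For each of our tests and every $t$ the following holds.
\begin{enumerate}
\item[$(*)$] The $\theta(b_i)$ are nonzero linear forms in $w,s$.  The
  $\theta(p_{ij})$ are pairwise non-proportional and none of them lies
  in $\C[w,s]$.
\end{enumerate}

\subsection{The coordinates are forced}
If $J_\Sigma$ contains a nonzero $B$-binomial, then it contains a
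homogeneous one, say~$F$.  Either $F$ is a monomial, or up to a scalar
\begin{equation}\label{eq:F}
  F=\ell^g\,(\ell^{a^+}-\lambda\ell^{a^-}),
\end{equation}
where $\lambda\ne0$ and $a=a^+-a^-\in\Z^B$ is nonzero, has coordinate
sum zero, and has positive and negative parts $a^+$ and~$a^-$.  Let
$S\subset B$ be the support of $a$, and let $S$ be empty if $F$ is a
monomial.

\begin{lem}\label{lem:basis}
  We have $|S|\ge3$, and up to order and scaling $B=B_t$ for some~$t$.
\end{lem}
\begin{proof}
  Suppose that $|S|\le2$, and choose a plane $W\supset S$ spanned by
  two elements of~$B$.  Then $F$ is a product of linear forms, each of
  which lies in $W$ or is a multiple of an element of~$B$.  A minimal
  linearly dependent set of such forms has at most three elements.
  Every prime in the definition of $J_\Sigma$ contains a linear factor
  of~$F$.  So all $p_{ij}$ are factors.  The form $d_i$ is not a
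  factor, because $d_i,p_{i1},\dots,p_{i5}$ is a minimal dependent
  set.  Hence $\ideal{u_i,d_i}$ contains a factor $b_i=u_i+t_id_i$,
  and some $B_t$ consists of factors of~$F$.

  At most two elements of $B_t$ lie in $W$, and the others are
  multiples of distinct elements of $B\setminus W$.  By counting,
  exactly two elements $\ell',\ell''$ of $B_t$ lie in $W$, and every
  linear factor of $F$ outside $W$ is a multiple of an element
  of~$B_t$.  Each test kills a factor of $F$, and by $(*)$ that factor
  lies in~$W$.  So $\theta(\ell')$ and $\theta(\ell'')$ are
  proportional for all tests.  By $(*)$ this forces $\ell'=b_i$ and
  $\ell''=b_j$ with $i\ne j$.  Choose a partner of $i$ other than~$j$.
  The corresponding test (T2) sends $b_i$ to $s$ and $b_j$ to $w$, a
  contradiction.

  Thus $|S|\ge3$.  Let $P$ be one of the spaces $\C p_{ij}$ or
  $\spn(u_i,d_i)$, and suppose that it contains no element of~$B$.
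  Then $\ell^{a^+}=\lambda\ell^{a^-}$ in the polynomial ring
  $A/\ideal{P}$.  By unique factorization, every element of $S$ is
  proportional modulo $P$ to another element of~$S$.  Therefore
  $\dim(P\cap\spn S)\ge|S|/2>1$.  It follows that $\dim P=2$,
  $|S|\le4$ and $P\subset\spn S$.

  In particular, each $p_{ij}$ is a multiple of an element of~$B$.
  Then $d_i$ has five nonzero coordinates, so it does not lie in the
  span of four elements of~$B$.  Hence $\spn(u_i,d_i)$ contains an
  element of $B$, and that element is not a multiple of~$d_i$.
\end{proof}

\subsection{The exponents solve the system}
\begin{proof}[Proof of Theorem~\ref{thm:contain}\textup{(1)}]
  Let $F\in J_\Sigma$ be as above.  By Lemma~\ref{lem:basis} we may
  assume that $B=B_t$ and that $F$ has the form~\eqref{eq:F}.  By
  $(*)$, the condition $\theta(F)=0$ says that $\theta(\ell^a)=\lambda$
  as rational functions, and it forces the exponent in $a$ of every
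  $p_{ij}$ to be zero.  Write $a_i$ for the exponent of~$b_i$.  Setting
  $w=1$, each test gives
  \begin{equation}\label{eq:test}
    \prod_{i\in H}(\varphi_i+t_i\psi_i)^{a_i}=\lambda
    \qquad\text{in }\C(s).
  \end{equation}
  The test (T1) with $c=0$ shows $\lambda=1$.  The other tests (T1)
  show that $(a_i)$ satisfies every linear relation among the labels.
  Hence there are $a_0\in\Q$ and $\xi\in\Q^n$ such that $a_i$ is the
  value at $(a_0,\xi)$ of the homogenization of $\delta_i$ in degree
  one.  Here $a_0=a_{r1}$ for every $r$, and $\xi_j=a_{j5}$.

  If $a_0=0$, then (T3) for $r=j$ reads $2^{-\xi_j}=1$.  So $\xi=0$
  and $a=0$, which is false.  Thus $a_0\ne0$, and with
  $y=\xi/a_0\in\Q^n$ we have $a_i=a_0\delta_i(y)$ for all~$i$.

  Fix $r$, put $\tau=t_{r1}$, and write $\alpha,\beta,\gamma$ for the
  values of $\alpha_r,\beta_r,\gamma_r$ at~$y$.  The numbers
  $a_0\alpha,a_0\beta,a_0\gamma$ are integers.  The tests (T3) and
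  (T4) say
  \begin{align}
    (1+\tau s)^{a_0}(s+t_{r4})^{-a_0}&=2^{a_0\beta},\label{eq:T3}\\
    (1+\tau s)^{a_0}(1+t_{r2}s)^{a_0(\alpha-1)}(s+t_{r3})^{-a_0\alpha}
      &=2^{a_0\gamma}.\label{eq:T4}
  \end{align}
  By \eqref{eq:T3}, the polynomials $1+\tau s$ and $s+t_{r4}$ are
  proportional.  So $\tau\ne0$ and
  \begin{equation}\label{eq:tau}
    \tau^{a_0}=2^{a_0\beta}.
  \end{equation}
  We claim that $\tau^{a_0\alpha}=2^{a_0\gamma}$.  If $\alpha=0$, set
  $s=0$ in~\eqref{eq:T4}.  If $\alpha\ne0$, the first and the third
  factor of \eqref{eq:T4} have a zero or pole at $-1/\tau$ and
  $-t_{r3}$ respectively.  The middle factor has at most one finite
  zero or pole, so these two points coincide.  Setting $s=0$ again
  proves the claim.  Computing $\tau^{a_0^2\alpha}$ in two ways gives
  $2^{a_0^2\alpha\beta}=2^{a_0^2\gamma}$.  Hence $\alpha\beta=\gamma$,
  and $y$ is a rational solution.

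  Conversely, let $y$ be a rational solution.  Choose an integer
  $a_0>0$ with $a_0y\in\Z^n$ and put $a_i=a_0\delta_i(y)$.  Take the
  positive real numbers
  \[
    t_{r1}=t_{r2}=2^{\beta_r(y)},\qquad t_{r3}=t_{r4}=2^{-\beta_r(y)},
  \]
  and let all other $t_i$ be zero.  Then \eqref{eq:test} holds with
  $\lambda=1$ for all tests.  For (T1) and (T2) this follows from the
  relations among the labels, and for (T3) and (T4) it is
  \eqref{eq:T3} and~\eqref{eq:T4}.  Since $\sum_ia_i=0$ and
  $a_{r1}\neq0$,
  \begin{equation}\label{eq:witness}
    F=\Bigl(\prod_{\ell\in B_t}\ell\Bigr)\bigl(b^{a^+}-b^{a^-}\bigr)
  \end{equation}
  is a nonzero homogeneous $B_t$-binomial.  It lies in every
  $\ker\theta$, and its first factor lies in all $\ideal{p_{ij}}$ and
  $\ideal{u_i,d_i}$.  So $F\in J_\Sigma$.
\end{proof}

\subsection{Integral solutions}
By \eqref{eq:tau}, the parameter $t_{j1}$ is $2^{y_j}$ up to a root of
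unity.  One tangent condition makes this parameter rational, and then
$y_j$ is an integer.

\begin{proof}[Proof of Theorem~\ref{thm:contain}\textup{(2)}]
  Let $y_1,\dots,y_m$ be the original unknowns.  Add unknowns
  $y_{m+1},\dots,y_{2m}$ that occur in no equation, and construct
  $J_\Sigma$ for the enlarged system.  For $j\le m$ let $\theta_j$ be
  the test with $(1,s)$ at the index $j1$ and $(1-s,0)$ at the index
  $(m+j)5$.  Put
  \[
    J_\Sigma'=J_\Sigma\cap\bigcap_{j=1}^m\theta_j^{-1}\bigl(\ideal{s^2}\bigr).
  \]
  This ideal is homogeneous and rational generators are computable.

  Let $F\in J_\Sigma'$ be a nonzero homogeneous binomial in some
  coordinates.  The proof of (1) gives $t$, $a_0\ne0$ and a rational
  solution~$y$.  No element of $\theta_j(B_t)$ is divisible by~$s$.
  Therefore $\theta_j(F)\in\ideal{s^2}$ is equivalent to
  \[
    (1+t_{j1}s)^{a_0}(1-s)^{a_0y_{m+j}}\equiv1 \pmod{s^2},
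  \]
  that is, to $t_{j1}=y_{m+j}$.  So $t_{j1}$ is rational, and by
  \eqref{eq:tau} its $2$-adic valuation is~$y_j$.  Thus
  $y_1,\dots,y_m$ are integers.  Conversely, extend an integral
  solution by $y_{m+j}=2^{y_j}$.  Then $t_{j1}=y_{m+j}$ for the
  binomial~\eqref{eq:witness}, so it lies in~$J_\Sigma'$.
\end{proof}

\section{Unital binomials}
\label{sec:unital}

A plane contains at most three lines spanned by unital binomials, so
Section~\ref{sec:reduction} says nothing about them.  Here we force
coordinates by square factors instead.  Polynomials are given by their
lists of nonzero terms.

\begin{lem}\label{lem:square}
  Let $\operatorname{char}k=0$.  If a nonzero $B$-binomial is divisible
  by the square of a linear form $h$, then $h$ is a multiple of an
  element of~$B$.
\end{lem}
\begin{proof}
  Otherwise the hyperplane $h=0$ has a point at which no $\ell_i$
  vanishes.  There $F=\ell^a-\lambda\ell^b$ vanishes together with its
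  derivatives.  At this point
  $\ell_i\,\partial F/\partial\ell_i=(a_i-b_i)\ell^a$, so $a=b$.  Then
  $\lambda=1$ and $F=0$.
\end{proof}

\begin{thm}\label{thm:unital}
  Let $\operatorname{char}k=0$.  It is NP-hard to decide if a
  homogeneous ideal with integer generators is generated by unital
  $B$-binomials for some coordinate system~$B$.
\end{thm}
\begin{proof}
  Given three-element sets $S_1,\dots,S_R\subset\{1,\dots,n\}$, it is
  NP-complete to decide if some $y\in\{0,1\}^n$ satisfies $y(S_r)=1$
  for all $r$, where $y(S)=\sum_{i\in S}y_i$ \cite[Problem~LO4]{GJ}.

  Let $V$ have the basis $e_1,\dots,e_{n+2},q$.  For a nonempty set
  $S$ of indices and $c\in\Z$, let $U_{S,c}$ be the kernel of the
  functional that is $1$ on $e_i$ for $i\in S$, is $0$ on the other
  $e_i$, and is $c$ on~$q$.  Let $U_1,\dots,U_m$ be the lines
  $k(e_1-e_i)$ for $i\geq2$ together with the hyperplanes $U_{S,c}$,
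  where $(S,c)$ is one of
  \begin{gather*}
    (\{i\},0)\ \text{ for } i\le n+2,\qquad (S_r,0),\qquad (S_r,-1),\\
    (\{n+1\},1),\qquad(\{n+2\},1),\qquad(\{n+1,n+2\},0).
  \end{gather*}
  With new variables $z_1,\dots,z_m$ put
  \[
    \mu=\prod_ie_i\prod_jz_j,\qquad J=\sum_j\ideal{z_jU_j},\qquad I=\mu^2J .
  \]
  Generators of $I$ can be written down in polynomial time.

  A hyperplane is spanned by unital binomials exactly if its
  functional takes at most one nonzero value on the basis.  For the
  basis $e_1,\dots,e_{n+2},\ \varepsilon q+\sum_iy_ie_i$ and the
  hyperplane $U_{S,c}$ this means
  \begin{equation}\label{eq:boolean}
    \varepsilon c+y(S)\in\{0,1\}.
  \end{equation}
  Given a solution $y$, put $\varepsilon=1$ and $y_{n+1}=y_{n+2}=0$.
  Then all $U_j$ are spanned by unital binomials, and $I$ is generated
  by unital binomials in this basis extended by the~$z_j$.

  Conversely, let $I$ be generated by unital $B$-binomials.  By
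  Lemma~\ref{lem:square} all $e_i$ and $z_j$ are multiples of elements
  of~$B$.  Dividing by $\mu^2$ shows that $J_2$ is spanned by unital
  binomials.  Let $\bar B\subset B$ consist of the elements that are
  not multiples of any $z_j$, and identify its span with $V$ by
  working modulo $z_1,\dots,z_m$.  Delete all $B$-monomials of degree
  two except the multiples of $z_j\ell$ with $\ell\in\bar B$.  This
  projection maps $J_2$ onto $z_jU_j$ and preserves unital binomials.
  So each $U_j$ is spanned by unital $\bar B$-binomials.

  The lines $k(e_1-e_i)$ show that all $e_i$ occur in $\bar B$ with
  the same scalar.  After a common rescaling, $\bar B$ consists of the
  $e_i$ and a vector $\varepsilon q+\sum_iy_ie_i$ with
  $\varepsilon\neq0$, and \eqref{eq:boolean} holds for all pairs in
  the list.  In particular all $y_i$ lie in $\{0,1\}$.  The pairs with
  $c=1$ leave only $(\varepsilon,y_{n+1},y_{n+2})=(1,0,0)$ and
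  $(-1,1,1)$, and the last pair excludes the second option.  Now
  $(S_r,0)$ and $(S_r,-1)$ give $y(S_r)=1$.
\end{proof}

\section{Prime ideals}
\label{sec:prime}

Neither Theorem~\ref{thm:generate} nor Theorem~\ref{thm:contain} has
an analogue for prime ideals.  Let $I\subset\Q[x_1,\dots,x_N]$ be a
homogeneous ideal that remains prime over~$\C$.

\begin{prop}\label{prop:bound}
  Let $e$ be the degree of $\vc(I)$.  If $I$ contains a hidden
  binomial over $\C$, then it contains one of degree at most
  $Ne^{N-1}$.  In particular the existence of a hidden binomial is
  decidable.
\end{prop}
\begin{proof}
  We may assume that $I$ contains no linear form.  Then it contains a
  homogeneous binomial $\ell^{a^+}-\lambda\ell^{a^-}$ with
  $\lambda\neq0$ and $a\ne0$, and its projective variety has positive
  dimension.  On the normalization, $\ell_i$ cuts out an effective
  Weil divisor $D_i$ of degree $e$, and $\sum_ia_iD_i=0$.  The
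  multiplicities in each $D_i$ add up to at most~$e$.  By Cramer's
  rule there is a nonzero integer relation $\sum_ia_i'D_i=0$ with
  $|a_i'|\le e^{N-1}$.  Taking degrees gives $\sum_ia_i'=0$.  So
  $\ell^{a'}$ is a rational function without zeros and poles, hence a
  constant, and clearing denominators gives the required binomial.
  For each of the finitely many possible exponents it remains to test
  a system over~$\C$.
\end{proof}

\begin{prop}\label{prop:hasse}
  The ideal $I$ can be made binomial over $\Q$ if and only if it can
  be made binomial over $\R$ and over every $\Q_p$.  In particular
  this property is decidable.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:lines}, the question is unchanged over each field
  if we divide out the linear forms in~$I$.  So assume that there are
  none.  Let $G\subset\GL_N$ be the identity component of the
  stabilizer of $I$ and let $d=\dim\vc(I)$.

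  We first adapt the argument of~\cite{KV} to a field $k\supset\Q$.  A
  diagonal torus acts freely on the points without zero coordinates,
  and in any coordinates these are dense in~$\vc(I)$.  So every torus
  in $G$ has dimension at most $d$, and one of dimension $d$ has a
  dense orbit.  If such a torus is split over $k$, then diagonalizing
  it makes $I$ binomial over~$k$.  Conversely, if $I$ is binomial in
  some coordinates over $k$, then a diagonal torus of dimension $d$
  stabilizes it.  Thus $I$ can be made binomial over $k$ if and only
  if $G_k$ contains a split torus of dimension~$d$.

  Suppose this holds for all completions of~$\Q$.  Then $G$ has rank
  $d$, and its reductive quotient $\bar G$ is split over all
  completions.  By Chebotarev's theorem $\bar G$ is an inner form of a
  split group.  By the Hasse principle for adjoint groups
  \cite[Theorem~6.22]{PR} it is split over~$\Q$.  The preimage in $G$
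  of a split maximal torus of $\bar G$ has a maximal torus defined
  over~$\Q$.  That torus maps isomorphically to the one in $\bar G$,
  so it is split of dimension~$d$.

  To decide the property, search for a suitable rational change of
  coordinates.  In parallel, test the system from
  Proposition~\ref{prop:upper} over $\R,\Q_2,\Q_3,\dots$, each of
  which has a decidable theory by the theorems of Tarski and of Ax and
  Kochen~\cite{AK}.  By the first claim, either the search succeeds or
  one of the tests fails.
\end{proof}

\end{document}
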